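\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
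\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}

\begin{document}
\title{A Nonlinear Euler--Maclaurin Formula\\ for the Semidiscrete AKNS Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ragnisco--Tu spectral problem generates semidiscrete AKNS hierarchies, which are known to agree with the continuous AKNS hierarchy at leading order in the lattice spacing $\ep$. We prove that they agree with combinations of AKNS flows to all orders, after an explicit change of variables. This transformation is built from the Bernoulli numbers and from integrals of the AKNS conserved densities. It conjugates the lattice recursion operator to $e^{\ep\Lambda}$, where $\Lambda$ is the AKNS recursion operator, and it acts on all isospectral and nonisospectral flows at once. It is unique up to a constant scaling, and no finite set of the integrals suffices. The expansion converges for solitons and band-limited data. For dispersive flows and a class of soliton-free solutions its error estimates are uniform for all time. The same results are obtained for the Ablowitz--Ladik hierarchy.

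\vskip 6pt
\noindent
{\bf Keywords:} ZS-AKNS spectral problem, Ragnisco--Tu hierarchy, continuum limit, recursion operator, normal form

\noindent
{\bf MSC (2020):} 35Q51, 37K10, 37K60
\end{abstract}

\section{Introduction}\label{Sec-1}

The ZS-AKNS spectral problem \cite{ZS,AKNS}
\begin{equation}\label{sp-AKNS}
\Phi_x=\begin{pmatrix}\eta&q\\ r&-\eta\end{pmatrix}\Phi
\end{equation}
can be discretized in more than one way. Besides the Ablowitz--Ladik (AL) problem \cite{AL} there is the Ragnisco--Tu (RT) problem \cite{ZTOF,MRT}
\begin{equation}\label{sp-RT}
\Theta_{n+1}=\begin{pmatrix}\lambda^2+Q_nR_n&Q_n\\ R_n&1\end{pmatrix}\Theta_n .
\end{equation}
Chen, Deng and Zhang \cite{CDZ} brought \eqref{sp-RT} by a gauge transformation to the bidirectional form
\begin{equation}\label{sp-bi}
\phi_{1,n+1}=\lambda\phi_{1,n}+Q_n\phi_{2,n},\qquad
\phi_{2,n-1}=\lambda\phi_{2,n}-R_n\phi_{1,n},
\end{equation}
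and derived it from a symmetry constraint of the differential-difference KP hierarchy. They also constructed three semidiscrete AKNS (sdAKNS) hierarchies, each with isospectral and nonisospectral flows. Their continuum limit \cite[Theorem 5.2]{CDZ} rests on the relation
\begin{equation}\label{lead}
L=I+\ep\Lambda+O(\ep^2)
\end{equation}
between the recursion operators $L$ of \eqref{sp-RT} and $\Lambda$ of \eqref{sp-AKNS}. Later work treated the modified KP case \cite{CZZ} and gave a proof of the constraint by master symmetries \cite{LZ}.

Relation \eqref{lead} identifies only the leading terms. The next term of the second sdAKNS equation already contains $q(qr)_x$, and it is not an AKNS flow. In this paper we remove all such terms, from all flows, by one transformation.

Let us recall what is known about questions of this kind. Kodama \cite{Kod} introduced near-identity transformations with nonlocal terms which turn the first corrections to an integrable equation into higher flows. For the nonlinear Schr\"odinger (NLS) equation see \cite{Kano}. These transformations are computed order by order, and obstacles can appear \cite{KM}. A calculation to third order for chains of particles is given in \cite{GPR}. The work closest to ours is that of Santini \cite{San}, who expanded discrete NLS equations, including the AL equation, in powers of $\ep$. He found that the leading term moves along the even NLS flows in slow times, and related the compatibility conditions of the expansion to lattice symmetries. The corrections themselves are left there as solutions of inhomogeneous linearized equations. On the analytic side, the continuum limit of the AL equation has been proved for $L^2$ data \cite{KOVW}. We do not know of an earlier normalizing transformation, valid to all orders, for the RT or the AL hierarchy.

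Our results are the following.
\begin{itemize}
\item We give a closed formula for a transformation $\cT$ that replaces \eqref{lead} by the identity
\[
L\,\cT'=\cT'\,e^{\ep\Lambda}
\]
of formal series. It maps explicit combinations of AKNS flows to all isospectral and nonisospectral RT flows (Theorem \ref{T-main}).
\item We prove that $\cT$ is unique up to scaling. We also prove that normalizing even a single sdAKNS equation of order at least two requires infinitely many of the integrated conserved densities (Theorems \ref{T-uni} and \ref{T-obs}).
\item We justify the expansion for actual lattice solutions. We obtain error bounds of every order that are uniform in space and time, and convergence for solitons and band-limited data (Theorems \ref{T-time} and \ref{T-conv}).
\end{itemize}

Several of our tools are classical. Recursion operators act on scattering data by multiplication \cite{AKNS}, so it is natural to match the scattering data of the two problems. The main point here is that this matching can be written, at every order, as a polynomial in $q,r$, their derivatives and single integrals of conserved densities. Marchenko equations for the RT lattice appear in \cite{KLD}. The calculus of Hankel operators goes back to P\"oppe \cite{Pop}, and infinite matrices like our $S$ are familiar from direct linearization \cite{NQLC}. Euler--Maclaurin expansions of discretized integral equations are standard in numerical analysis \cite{Bak}.

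Sec.\ref{Sec-2} fixes notation. Sec.\ref{Sec-3} treats the two Marchenko equations. In Sec.\ref{Sec-4} we construct $\cT$ and prove the main theorem, and in Sec.\ref{Sec-5} we study its uniqueness, nonlocality and convergence. Conclusions follow in Sec.\ref{Sec-6}. The Appendix carries the results over to the AL hierarchy and deduces one-field reductions of the third sdAKNS hierarchy.

\section{Basic notions}\label{Sec-2}

Let $\cS$ be the space of smooth complex functions on $\mathbb{R}$ which, with all derivatives, decrease faster than any power as $x\to-\infty$. Nothing is required at $+\infty$. Sequences are assumed to decrease in the same way as $n\to-\infty$. We put
\[
Ef_n=f_{n+1},\quad \Delta=E-1,\quad \Delta^{-1}f_n=\sum_{m<n}f_m,\quad \partial^{-1}=\int_{-\infty}^x,\quad J=\diag(1,-1).
\]
A prime denotes the G\^ateaux derivative and a star denotes complex conjugation.

For $w=(q,r)^T\in\cS^2$ the AKNS recursion operator and flows are
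\begin{equation}\label{Lam}
\Lambda=J\partial-2\binom{q}{-r}\partial^{-1}(r,q),\qquad X_s=\Lambda^sJw,\qquad Y_s=\Lambda^s(xJw).
\end{equation}
In particular $X_2=(q_{xx}-2q^2r,\,-r_{xx}+2qr^2)^T$ and $Y_1=(xw)_x$. For $U=(Q_n,R_n)^T$ the RT recursion operator and flows are \cite{ZTOF,CDZ}
\begin{gather}
L=\begin{pmatrix}E&0\\0&E^{-1}\end{pmatrix}-\binom{Q_n}{-R_n}(E+1)\Delta^{-1}(R_n,Q_n)-Q_nR_n,\label{L}\\
K_s=L^sJU,\qquad \sigma_s=L^s\binom{(n+\frac12)Q_n}{-(n-\frac12)R_n},\qquad s\in\mathbb{Z}.
\end{gather}
The operator $L$ is invertible when $\mu_n=1+Q_nR_{n+1}$ does not vanish. Its inverse is displayed in \cite[Sec.5.1]{CDZ}. The flows $K_s$ are local.

To compare the two settings we regard $Q,R$ as functions of $x=(n+\frac12)\ep$. Then $\ep\sigma_0=(xQ,-(x-\ep)R)^T$. On formal series in $\ep$ we set
\begin{equation}\label{formal}
E=e^{\ep\partial},\qquad \ep\Delta^{-1}=\sum_{k\ge0}\frac{B_k}{k!}\ep^k\partial^{k-1},
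\end{equation}
where $B_0=1$, $B_1=-\frac12$, $B_2=\frac16,\dots$ are the Bernoulli numbers. If $U=\ep w+O(\ep^2)$, this gives \eqref{lead}.

Next we introduce the nonlocal variables. Define $y=\sum_{k\ge0}y_k\zeta^{-k-1}$ and $p=\sum_{k\ge0}p_k\zeta^{-k-1}$ by
\begin{equation}\label{Ric}
\zeta y=q+y_x-ry^2,\qquad p=\partial^{-1}(ry).
\end{equation}
The $ry_k$ are the usual conserved densities of the AKNS hierarchy. We have $y_k=q^{(k)}+(\text{terms containing }r)$, and $p_0=\partial^{-1}(qr)$, $p_1=\partial^{-1}(q_xr)$. Let
\[
\cA=\mathbb{C}[\,q^{(k)},\,r^{(k)},\,p_k:\ k\ge0\,].
\]
This algebra is closed under $\partial$. We give $q^{(k)}$, $r^{(k)}$ and $p_k$ the weight $k+1$.

Let $\check y,\check p$ be obtained from $y,p$ by exchanging $q$ and $r$. The two Riccati equations give $ry(\zeta)+q\check y(-\zeta)=\partial\log(1-y(\zeta)\check y(-\zeta))$. Therefore
\[
p(\zeta)+\check p(-\zeta)=\log\big(1-y(\zeta)\check y(-\zeta)\big),
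\]
and the coefficients of $\check p$ also belong to $\cA$.

\begin{lem}\label{L-ind}
The generators of $\cA$, as functions of $w\in\cS^2$, are algebraically independent.
\end{lem}

\begin{proof}
Take $w$ supported in $(-1,1)$, with any prescribed finite jet at $x=0$. Add a pair $\hat w=(\hat q,\hat r)^T$ with compact support in $(-\infty,-1)$. The jet is unchanged and $p_k(0)$ increases by $\int\hat r\,y_k(\hat w)dx$. The derivative of these increments with respect to $\hat r$, at $\hat r=0$, is $\dot r\mapsto(\int\dot r\,\hat q^{(k)}dx)_{k\le N}$. For $\hat q\ne0$ this map is onto $\mathbb{C}^{N+1}$, because the derivatives of a nonzero function of compact support are linearly independent. So for each jet the values $(p_k(0))_{k\le N}$ cover an open set.
\end{proof}

Finally we define $2\times2$ matrices $S_{ij}$ $(i,j\ge0)$, with entries in $\cA$, by
\begin{subequations}\label{S}
\begin{gather}
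I-\sum_{i\ge0}S_{i0}\zeta^{-i-1}=
\begin{pmatrix}e^{-p}&-y\,e^{-p}\\ -\check y\,e^{-\check p}&e^{-\check p}\end{pmatrix},\label{S-a}\\
S_{i,j+1}=-(JS_{i+1,j}+S_{i0}JS_{0j})J.\label{S-b}
\end{gather}
\end{subequations}
For example,
\[
S_{00}=\begin{pmatrix}p_0&q\\ r&p_0\end{pmatrix},\qquad
S_{10}=\begin{pmatrix}p_1-\frac12p_0^2&q_x-p_0q\\ r_x-p_0r&qr-p_1-\frac12p_0^2\end{pmatrix},
\]
and $S_{01}$ is $S_{10}$ with its diagonal entries exchanged.

\section{Marchenko equations related to \eqref{sp-bi} and \eqref{sp-AKNS}}\label{Sec-3}

\subsection{The discrete equation}\label{Sec-3-1}

Given sequences $f_n,g_n$, consider the equation
\begin{equation}\label{dM}
\gamma_n(j)=F_{n-j}+\sum_{k\ge1}F_{n-j-k}\,\gamma_n(k)\quad(j\ge0),\qquad
F_n=\begin{pmatrix}0&f_n\\ g_n&0\end{pmatrix},
\end{equation}
for a summable matrix sequence $\gamma_n$. On $\ell^1(\{0,1,\dots\})$ we introduce two compact symmetric matrices and a block matrix formed from them:
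\[
\sF_n=(f_{n-1-j-k})_{j,k\ge0},\qquad \sG_n=(g_{n-1-j-k})_{j,k\ge0},\qquad
\sH_n=\begin{pmatrix}\sF_n&-1\\-1&\sG_n\end{pmatrix}.
\]
Equation \eqref{dM} is uniquely solvable exactly when $\sH_{n-1}$ is invertible. We assume that $\sH_n$ is invertible for all $n\le n_*$, where $n_*=\infty$ is allowed. The statements below are for $n\le n_*-2$.

Put $M_n=\gamma_n(0)$. Then $I-M_n$ is the Schur complement of the block $j,k\ge1$ in the invertible matrix $(\delta_{jk}I-F_{n-j-k})_{j,k\ge0}$. Hence $(I-M_n)^{-1}$ exists and is the $(0,0)$ block of the inverse. We define a map $U=\cD(f,g)$ by
\begin{equation}\label{D}
Q_n=(M_n)_{12},\qquad R_{n+1}=\big((I-M_n)^{-1}\big)_{21}=\frac{(M_n)_{21}}{\det(I-M_n)},
\end{equation}
and we set $h_n=1-(M_n)_{22}$.

\begin{lem}\label{L-disc}
We have $\mu_nh_{n+1}=h_n\ne0$. For every variation $(\dot f,\dot g)$,
\begin{equation}\label{LD}
L\,\cD'[\dot f,\dot g]=\cD'[E\dot f,E^{-1}\dot g].
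\end{equation}
\end{lem}

\begin{proof}
Let $\ve=(1,0,0,\dots)^T$ and let $T$ be the right shift on $\ell^1$. Then
\begin{equation}\label{shift}
\sF_{n+1}T=\sF_n,\qquad \sF_{n+1}\va=T\sF_n\va+(\sF_{n+1}\va)(0)\,\ve ,
\end{equation}
and the same holds for $\sG_n$.

\emph{Step 1: recurrences.} Since $\sH_{n-1}$ is invertible, a solution of
\begin{equation}\label{ab}
\vb=\sF_n\va,\qquad \va-\sG_n\vb\in\mathbb{C}\ve
\end{equation}
is determined by $\va(0)$. The solution $(\va_n,\vb_n)$ with $\va_n(0)=1$ comes from the second column of \eqref{dM}: for $j\ge1$ we have $\va_n(j)=\gamma_n(j)_{22}$ and $\vb_n(j-1)=\gamma_n(j)_{12}$. Let $(\vc_n,\vd_n)$ solve $\vc=\sG_n\vd$, $\vd=\ve+\sF_n\vc$. The definitions of $Q_n$, $R_n$ and $h_n$ become
\[
Q_n=(\sF_{n+1}\va_n)(0),\qquad R_n=\vc_n(0),\qquad \va_n-\sG_n\vb_n=h_n\ve .
\]
By \eqref{shift}, for some number $\vartheta_n$,
\begin{equation}\label{res}
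\sH_{n+1}\binom{\va_n}{T\vb_n}=\binom{Q_n\ve}{-h_n\ve},\quad
\sH_{n+1}\binom{T\vc_n}{\vd_n}=\binom{-\ve}{-\vartheta_n\ve},\quad
\sH_{n}\binom{\vc_n}{\vd_n}=\binom{-\ve}{0}.
\end{equation}
It follows that
\begin{equation}\label{rec}
\binom{\va_n}{T\vb_n}+Q_n\binom{T\vc_n}{\vd_n}=\binom{\va_{n+1}}{\vb_{n+1}},\qquad
\binom{\vc_{n+1}}{\vd_{n+1}}-\binom{T\vc_n}{\vd_n}=R_{n+1}\binom{\va_{n+1}}{\vb_{n+1}}.
\end{equation}
Indeed, both left sides satisfy \eqref{ab} at $n+1$, and their first entries are $1$ and $R_{n+1}$. Applying $\sH_{n+1}$ to \eqref{rec} gives $h_n+Q_n\vartheta_n=h_{n+1}$ and $\vartheta_n=-R_{n+1}h_{n+1}$. Hence $\mu_nh_{n+1}=h_n$. Also $h_n\ne0$, since otherwise $\sH_n$ would annihilate $(\va_n,\vb_n)$.

By \eqref{rec}, each of the following pairs solves \eqref{sp-bi}:
\begin{subequations}\label{phi}
\begin{align}
\phi_{1,n}&=\sum_j\va_n(j)\lambda^{n-2j},& \phi_{2,n}&=\sum_j\vc_n(j)\lambda^{n-1-2j},&& |\lambda|>1,\label{phi-a}\\
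\phi_{1,n}&=\sum_j\vb_n(j)\lambda^{1-n+2j},& \phi_{2,n}&=\sum_j\vd_n(j)\lambda^{-n+2j},&& 0<|\lambda|<1.\label{phi-b}
\end{align}
\end{subequations}
The four vectors stay bounded in $\ell^1$ as $n\to-\infty$, so these solutions tend to zero.

\emph{Step 2: variations.} Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing, and put $Z=(\va_n,T\vb_n)^T$. By \eqref{res}, $Q_n=\langle Z,\sH_{n+1}Z\rangle$. The entries of $Z$ at $j=0$ do not vary, so $\langle\dot Z,\sH_{n+1}Z\rangle=0$. Moreover $R_n=-\langle(\ve,0)^T,\sH_n^{-1}(\ve,0)^T\rangle$. By the symmetry of $\sH_n$ and $\sH_{n+1}$,
\begin{equation}\label{var}
\dot Q_n=\langle\va_n,\dot\sF_{n+1}\va_n\rangle+\langle T\vb_n,\dot\sG_{n+1}T\vb_n\rangle,\qquad
\dot R_n=\langle\vc_n,\dot\sF_n\vc_n\rangle+\langle\vd_n,\dot\sG_n\vd_n\rangle .
\end{equation}
For $(\dot f_m,\dot g_m)=(\lambda^{2m},0)$ this says $\dot U=(\phi_{1,n}^2,\phi_{2,n}^2)^T$, with \eqref{phi-a}. For $(\dot f_m,\dot g_m)=(0,\lambda^{-2m-2})$ it says the same with \eqref{phi-b}.

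\emph{Step 3: squared eigenfunctions.} Put $\theta_n=\phi_{1,n}\phi_{2,n-1}$. From \eqref{sp-bi},
\[
\Delta\theta_n=R_n\phi_{1,n}^2+Q_n\phi_{2,n}^2,\qquad
(E+1)\theta_n=2\lambda\phi_{1,n}\phi_{2,n}+Q_n\phi_{2,n}^2-R_n\phi_{1,n}^2 .
\]
Inserting these relations and the squares of \eqref{sp-bi} into \eqref{L}, we find $L\dot U=\lambda^2\dot U$. This is \eqref{LD} for the two exponential variations.

For a general variation and a fixed $n$, \eqref{var} shows that the difference of the two sides of \eqref{LD} has the form $\sum_{m\le n+1}(\alpha_m\dot f_m+\beta_m\dot g_m)$, with summable coefficients. We have proved that $\sum\alpha_m\lambda^{2m}=0$ for $|\lambda|>1$ and that $\sum\beta_m\lambda^{-2m}=0$ for $0<|\lambda|<1$. So all the coefficients vanish.
\end{proof}

\subsection{The continuous equation}\label{Sec-3-2}

For $\vf=(f,g)^T\in\cS^2$ put $F=\left(\begin{smallmatrix}0&f\\ g&0\end{smallmatrix}\right)$. Let $H_x^{(j)}$ be the operator on $L^2((-\infty,0);\mathbb{C}^2)$ with kernel $F^{(j)}(x+u+v)$, and write $H_x=H_x^{(0)}$. We call $\vf$ \emph{regular up to $x_*$} if $1-H_x$ is invertible for all $x\le x_*$. For such $x$ the equation
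\begin{equation}\label{cM}
\Gamma(u,v)=F(x+u+v)+\int_{-\infty}^0F(x+u+\xi)\,\Gamma(\xi,v)\,d\xi,\qquad u,v\le0,
\end{equation}
has a unique solution. It is smooth in $(x,u,v)$ and decreases rapidly, with its derivatives, as $x+u+v\to-\infty$. We define
\[
w=\cC(\vf)=\big(\Gamma_{12}(0,0),\,\Gamma_{21}(0,0)\big)^T .
\]

\begin{lem}\label{L-cont}
For $w=\cC(\vf)$ we have $\partial_u^i\partial_v^j\Gamma(0,0)=S_{ij}$.
\end{lem}

\begin{proof}
Let $P$ be $P_1=\diag(1,0)$ or $P_2=\diag(0,1)$. For a kernel $A$ put $\delta A=A_x-PA_u-A_vP$. Since $F$ is off-diagonal, $\delta$ annihilates $F(x+u+v)$. For the composition $\circ$ of kernels, integration by parts gives
\[
\delta(A_1\circ A_2)=\delta A_1\circ A_2+A_1\circ\delta A_2+A_1(u,0)PA_2(0,v).
\]
Thus \eqref{cM} implies $(1-H_x)\delta\Gamma=F(x+u)P\Gamma(0,v)$, that is,
\begin{equation}\label{Gx}
\Gamma_x=P\Gamma_u+\Gamma_vP+\Gamma(u,0)P\Gamma(0,v).
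\end{equation}
Write $\hat S_{ij}=\partial_u^i\partial_v^j\Gamma(0,0)$. Subtracting the two cases of \eqref{Gx} shows that the $\hat S_{ij}$ satisfy \eqref{S-b}.

Let $(\alpha,\beta)$ be the first row of $I-\sum_i\hat S_{i0}\zeta^{-i-1}$. The entry $11$ of \eqref{Gx} with $P_2$, and the entry $12$ with $P_1$, give
\[
\alpha_x=r\beta,\qquad \beta_x=\zeta\beta+q\alpha .
\]
So $-\beta/\alpha$ satisfies the Riccati equation in \eqref{Ric} and equals $y$. Then $(\log\alpha)_x=-ry$. As $\alpha\to1$ for $x\to-\infty$, we get $\alpha=e^{-p}$. This is the first row of \eqref{S-a}. The second row follows by exchanging $f$ and $g$.
\end{proof}

\section{A nonlinear Euler--Maclaurin formula}\label{Sec-4}

\subsection{Conjugacy of the recursion operators}\label{Sec-4-1}

Let $S=(S_{ij})$ be the infinite block matrix \eqref{S}, and let $\Omega$ have the scalar entries
\[
\Omega_{ij}=\frac{B_{i+j+1}\,\ep^{i+j+1}}{(i+j+1)\,i!\,j!},\qquad i,j\ge0 .
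\]
Define
\begin{equation}\label{M}
\cM=\ep\,\big[S(I-\Omega S)^{-1}\big]_{00}=\ep\Big(S_{00}+\sum_{i,j}S_{0i}\Omega_{ij}S_{j0}+\cdots\Big).
\end{equation}
Only finitely many terms contribute to each power of $\ep$, so $\cM$ is a $2\times2$ matrix over $\cA[[\ep]]$. Our transformation is
\begin{equation}\label{T}
\cT(w)=\binom{\cQ}{E^{-1}\cR},\qquad \cQ=\cM_{12},\qquad \cR=\frac{\cM_{21}}{\det(I-\cM)} .
\end{equation}
Thus $\cQ$ stands for $Q_n$ and $\cR$ for $R_{n+1}$. The first terms are
\begin{align*}
\cQ&=\ep q-\ep^2p_0q+\ep^3\Big(\tfrac12p_0^2q+\tfrac5{12}q^2r+\tfrac16(p_0q_x-p_1q)\Big)+O(\ep^4),\\
\cR&=\ep r+\ep^2p_0r+\ep^3\Big(\tfrac12p_0^2r+\tfrac14qr^2+\tfrac16(p_0r_x+p_1r)\Big)+O(\ep^4).
\end{align*}

\begin{thm}\label{T-main}
For every $w\in\cS^2$, with $U=\cT(w)$, the following identities of formal series in $\ep$ hold:
\begin{equation}\label{main}
L\,\cT'=\cT'\,e^{\ep\Lambda},\qquad K_0=\cT'[X_0],\qquad \ep\,\sigma_0=\cT'[Y_0].
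\end{equation}
Consequently, for every Laurent polynomial $\omega$,
\begin{equation}\label{flows}
\omega(L)K_0=\cT'\big[\omega(e^{\ep\Lambda})X_0\big],\qquad
\omega(L)\sigma_0=\ep^{-1}\cT'\big[\omega(e^{\ep\Lambda})Y_0\big].
\end{equation}
\end{thm}

The proof needs one more lemma, which compares \eqref{dM} with \eqref{cM}. Sample $\vf\in\cS^2$ on any lattice $x_n=x_0+n\ep$ by putting $f_n=\ep f(x_n)$ and $g_n=\ep g(x_n)$. With $x=x_n$, equation \eqref{dM} becomes the restriction to $u=-j\ep$ of
\begin{equation}\label{Ny}
\gamma^\ep(u)=F(x+u)+\ep\sum_{k\ge1}F(x+u-k\ep)\,\gamma^\ep(-k\ep),\qquad u\le0,
\end{equation}
where $\gamma_n(j)=\ep\gamma^\ep(-j\ep)$. So $M_n$ is the value at $x_n$ of the function $M^\ep(x)=\ep\gamma^\ep(0)$, which does not depend on $x_0$. We write $\cD_\ep(\vf)$ for the resulting pair \eqref{D}, viewed as a function of $x$. Put
\[
\nu_j(x)=\|H_x^{(j)}\|+\|F^{(j)}\|_{L^2(-\infty,x)},\qquad \|F\|_{m,x}=\sum_{j\le m}\nu_j(x).
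\]
A superscript $[N]$ will mean truncation of a series after the term $\ep^N$.

\begin{lem}\label{L-EM}
For $N\ge0$ and $A>0$ there are $\ep_0,C>0$, depending only on $N$ and $A$, with the following property. Let $\vf$ be regular up to $x$, with $\|F\|_{2N+2,x}\le A$ and $\|(1-H_x)^{-1}\|\le A$. Then for $0<\ep<\ep_0$ the sampled equation \eqref{dM} at $x$ is uniquely solvable, and
\[
\big|M^\ep(x)-\cM^{[N+1]}(x)\big|\le C\ep^{N+2}\|F\|_{2N+2,x},
\]
where $\cM$ is evaluated at $w=\cC(\vf)$.
\end{lem}

\begin{proof}
Let $\cE[\varphi]=\ep\sum_{k\ge1}\varphi(-k\ep)-\int_{-\infty}^0\varphi\,dv$. The Euler--Maclaurin formula states that, for $l\ge0$,
\begin{equation}\label{EM}
\cE[\varphi]=\sum_{k=1}^l\frac{B_k\ep^k}{k!}\varphi^{(k-1)}(0)
+\ep^{l+1}\int_{-\infty}^0b_{l+1}(v/\ep)\,\varphi^{(l+1)}(v)\,dv .
\end{equation}
Here $b_l(\xi)=(B_l-B_l(\{-\xi\}))/l!$, where $B_l(\cdot)$ is the Bernoulli polynomial and $\{\cdot\}$ is the fractional part. One has $|b_l|\le8(2\pi)^{-l}$.

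Let $W$ be the Sobolev space of functions on $(-\infty,0)$ with derivatives up to order $N+1$ in $L^2$. A summable solution at the nodes extends by \eqref{Ny} to an element of $W$. Conversely, a solution of \eqref{Ny} in $W$ is bounded, so by \eqref{Ny} it decreases rapidly. We may therefore work in $W$. Write the sum in \eqref{Ny} as an integral plus $\cE$, and apply $(1-H_x)^{-1}$. By \eqref{cM} this gives the equivalent equation
\begin{equation}\label{K}
\gamma^\ep=\Gamma(\cdot,0)+\cK\gamma^\ep,\qquad (\cK\psi)(u)=\cE[\Gamma(u,\cdot)\psi].
\end{equation}

The function $\partial_u^i\partial_v^j\Gamma$ is the kernel of
\begin{equation}\label{ker}
H_x^{(i+j)}+H_x^{(i)}(1-H_x)^{-1}H_x^{(j)} .
\end{equation}
For $i+j\le2N+2$, the norm of this operator and the $L^2$ norm of $\partial_u^i\partial_v^j\Gamma(\cdot,0)$ are therefore at most $C\|F\|_{2N+2,x}$. Now use \eqref{EM} with $l=0$ and with $l=N$, together with the Leibniz rule. In the operator norm on $W$ we get $\cK=O(\ep)$ and $\cK=\cK_N+O(\ep^{N+1})$, where
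\begin{equation}\label{KN}
(\cK_N\psi)(u)=\sum_{i+j<N}\partial_v^i\Gamma(u,0)\,\Omega_{ij}\,\psi^{(j)}(0).
\end{equation}
Hence \eqref{K} is uniquely solvable for small $\ep$, and in $W$
\[
\gamma^\ep=\sum_{k=0}^N\cK_N^k\,\Gamma(\cdot,0)+O\big(\ep^{N+1}\|F\|_{2N+2,x}\big).
\]
By Lemma \ref{L-cont}, the $k$th term has at $u=0$ the value $[(S\Omega^{[N]})^kS]_{00}$. Multiplying by $\ep$ and dropping the powers above $\ep^{N+1}$, we obtain the estimate.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{T-main}.}
We first take $w=\cC(\vf)$, with $\vf$ regular up to $x_*+1$. Write $\varphi^\ep\sim\varphi$, where $\varphi$ is a formal series, if for all $N$ and $k$
\[
\sup_{x\le x_*}\,(1+|x|)^k\,|\varphi^\ep(x)-\varphi^{[N]}(x)|=O(\ep^{N+1}).
\]
Such an expansion is unique. On $x\le x_*+1$ the norm of $(1-H_x)^{-1}$ is bounded and $\|F\|_{m,x}$ decreases rapidly. So Lemma \ref{L-EM} and \eqref{D} give $\cD_\ep(\vf)\sim\cT(w)$, with estimates valid up to $x_*+1$.

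These estimates are uniform for $\vf+\tau\dot\vf$ when $\dot\vf$ lies in a bounded subset of $\cS^2$ and $\tau\in\mathbb{C}$ is small. Cauchy's formula in $\tau$ then gives, uniformly in such $\dot\vf$,
\begin{equation}\label{Dexp}
\cD_\ep'[\dot\vf]\sim\cT'\cC'[\dot\vf].
\end{equation}
By Lemma \ref{L-disc}, $L\,\cD_\ep'[\dot\vf]=\cD_\ep'[\dot f(\cdot+\ep),\dot g(\cdot-\ep)]$ for $x\le x_*$ and small $\ep$. We expand the left side by \eqref{Dexp}, Taylor's formula and \eqref{EM}. This produces exactly the rules \eqref{formal}, and the remainders can be summed because of the weights $(1+|x|)^k$. On the right side we apply Taylor's formula to the direction and use the uniformity of \eqref{Dexp}. We obtain
\begin{equation}\label{LTC}
L\,\cT'\cC'=\cT'\cC'e^{\ep J\partial}.
\end{equation}
Subtract $\cT'\cC'$ from both sides. Since $\cT'=\ep I+O(\ep^2)$, the coefficient of $\ep^2$ and \eqref{lead} give
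\begin{equation}\label{LC}
\Lambda\,\cC'=\cC'J\partial .
\end{equation}
Hence $\cC'e^{\ep J\partial}=e^{\ep\Lambda}\cC'$, and \eqref{LTC} becomes
\begin{equation}\label{pre}
(L\,\cT'-\cT'e^{\ep\Lambda})\,\cC'=0 .
\end{equation}

For real $a,b$, replace $(f,g)$ by $(e^{i(a+bx)}f,e^{-i(a+bx)}g)$. Then $F(x+u+v)$ is replaced by $D(u)F(x+u+v)D(v)^{-1}$, where $D(u)=\diag(e^{i(a+bx+bu)},e^{-ibu})$. So $\Gamma(0,0)$ and $M^\ep$ are both conjugated by $D(0)$. Differentiating at $a=b=0$ we find
\begin{equation}\label{seed}
\cC'[J\vf]=X_0,\quad \cC'[xJ\vf]=Y_0,\quad \cD_\ep'[J\vf]=K_0,\quad \cD_\ep'[xJ\vf]=\ep\sigma_0 .
\end{equation}
With \eqref{Dexp}, this gives the last two identities of \eqref{main} for $w=\cC(\vf)$.

It remains to pass to arbitrary $w$ and arbitrary directions $V$. A fixed coefficient of the series $(L\cT'-\cT'e^{\ep\Lambda})V$ is a finite sum $\sum_d\Pi_d(w)V$. Here $\Pi_d$ is homogeneous of degree $d$ in $w$ and is built from products, $\partial$ and $\partial^{-1}$. Suppose that the sum is not identically zero, and let $d$ be the least degree with $\Pi_d\neq0$. Fix any $\vf,\dot\vf\in\cS^2$ and any $x_*$. For small $\kappa$ the pair $\kappa\vf$ is regular up to $x_*+1$. The Neumann series of \eqref{cM} gives
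\[
\cC(\kappa\vf)=\kappa\vf+O(\kappa^3),\qquad \cC'(\kappa\vf)[\dot\vf]=\dot\vf+O(\kappa^2),
\]
with all derivatives and polynomial weights on $x\le x_*$. Divide \eqref{pre} by $\kappa^d$ and let $\kappa\to0$. We get $\Pi_d(\vf)\dot\vf=0$ on $x\le x_*$. As $\vf$, $\dot\vf$ and $x_*$ are arbitrary, this is a contradiction. The same argument extends the other two identities.

Finally, $L$ and $e^{\ep\Lambda}$ are invertible formal series, so \eqref{flows} follows from \eqref{main}.
\hfill$\square$

\vskip 5pt
The isospectral identity in \eqref{flows} does not depend on boundary conditions. Indeed, the $K_s$ are local, and $p_k'[X_s]$ is the local flux of the density $ry_k$. By Lemma \ref{L-ind} the identity is then one between polynomials in the generators of $\cA$. It therefore applies, for instance, to periodic fields, with $p_k$ taken to be any potentials of the conservation laws.

\subsection{The three sdAKNS hierarchies}\label{Sec-4-2}

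Each flow in the three hierarchies of \cite{CDZ} has the form $\omega(L)K_0$ or $\omega(L)\sigma_0$. Thus we have the following extension of \cite[Theorem 5.2]{CDZ}.

\begin{cor}\label{C-three}
To all orders in $\ep$, the sdAKNS equations $U_t=\omega(L)K_0$ and $U_t=\omega(L)\sigma_0$ are the images under $\cT$ of $w_t=\omega(e^{\ep\Lambda})X_0$ and $w_t=\ep^{-1}\omega(e^{\ep\Lambda})Y_0$, where for $s\geq0$
\[
\begin{array}{lll}
 & \omega(L) & \omega(e^{\ep\Lambda})\\[3pt]
\mathrm{(I)} & (L-I)^s & (e^{\ep\Lambda}-I)^s\\[3pt]
\mathrm{(II)} & (I-L^{-1})^s & (I-e^{-\ep\Lambda})^s\\[3pt]
\mathrm{(III)},\ \text{even} & (L-2I+L^{-1})^s & \big(2\sinh\frac{\ep\Lambda}{2}\big)^{2s}\\[3pt]
\mathrm{(III)},\ \text{odd}\quad & \frac12(L-2I+L^{-1})^s(L-L^{-1})\quad & \big(2\sinh\frac{\ep\Lambda}{2}\big)^{2s}\sinh\ep\Lambda .
\end{array}
\]
\end{cor}

Hierarchy (I) is the symmetry constraint of the differential-difference KP hierarchy \cite{CDZ}, while the AKNS hierarchy is that of the KP hierarchy. So the two constrained hierarchies differ, formally, only by $\cT$ and a triangular change of times. As another example, the equation $U_t=\ep^{-2}(K_1-2K_0+K_{-1})$ is the image of
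\[
w_t=X_2+\frac{\ep^2}{12}X_4+\frac{\ep^4}{360}X_6+\cdots .
\]
These coefficients agree with the slow-time flows found in \cite{San} for discrete NLS equations.

\section{Properties of the transformation \eqref{T}}\label{Sec-5}

\subsection{Uniqueness}\label{Sec-5-1}

By a \emph{substitution} we mean a series $\cU=\ep w+\sum_{m\ge2}\ep^m\cU_m$ with $\cU_m\in\cA^2$ and $\cU'[Jw]=J\cU$. The last condition says that $\cU$ respects the flow $K_0$, with which every sdAKNS hierarchy begins. Equivalently, each monomial of the first component has one more factor $q^{(i)}$ than factors $r^{(j)}$, and conversely for the second component.

\begin{thm}\label{T-uni}
The substitutions that satisfy \eqref{main} are exactly $\diag(c,c^{-1})\,\cT$, with $c\in1+\ep\,\mathbb{C}[[\ep]]$.
\end{thm}

\begin{proof}
The operator $L$ and the flows $K_0,\sigma_0$ are covariant under $\diag(c,c^{-1})$. So this scaling preserves \eqref{main}.

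Let $\cU$ satisfy \eqref{main}, and write $\cU-\cT=\ep^mZ+O(\ep^{m+1})$ with $m\ge2$. Both substitutions carry $\ep^{-1}(e^{\ep\Lambda}-I)Y_0$ to $(L-I)\sigma_0$. Both carry $\ep^{-2}(e^{\ep\Lambda}-I)^2X_0$ to $\ep^{-2}(L-I)^2K_0$. Subtracting these relations and taking the coefficient of $\ep^m$, we find
\[
Z'[Y_1]=Y_1'[Z]=xZ_x+Z,\qquad Z'[X_2]=X_2'[Z].
\]
The flow $Y_1$ generates dilations, so an element $z\in\cA$ of weight $j$ satisfies $z'[Y_1]=xz_x+jz$. Hence $Z$ has weight one, and its components are combinations of $q,r,p_0$. The condition $Z'[Jw]=JZ$ leaves $Z=(c_1q,c_2r)^T$. The relation with $X_2$ gives $c_1+c_2=0$.

Scaling $\cU$ with $c=1-c_1\ep^{m-1}$ therefore removes $Z$. Repeating this for all $m$ completes the proof.
\end{proof}

\subsection{Necessity of the nonlocal variables}\label{Sec-5-2}

One might hope for a simpler substitution if only one equation is to be normalized. The next theorem shows that the nonlocal terms cannot be avoided.

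\begin{thm}\label{T-obs}
Let the Laurent polynomial $\omega(z)$ have a zero of exact order $s\ge2$ at $z=1$. Suppose that a substitution $\cU$ and a series $\chi\in\mathbb{C}[k][[\ep]]$ satisfy, at $U=\cU(w)$,
\begin{equation}\label{one}
\ep^{-s}\omega(L)K_0=\cU'[\chi(\Lambda)X_0]+O(\ep^{N+2}).
\end{equation}
Then for $1\le m\le N$ the monomial $q\,p_{m-1}$ occurs in the first component of $\cU_{m+1}$ with the coefficient
\[
2(-1)^{m-1}B_m/m!\,.
\]
In particular, no substitution by differential polynomials satisfies \eqref{one} with $N\ge1$. A substitution that satisfies \eqref{one} for all $N$ involves each of $p_0,p_1,p_3,p_5,\dots$.
\end{thm}

\begin{proof}
We use the variables $\ep^{-1}(Q,ER)$ and calculate modulo $\ep^{N+1}$. We expand every map in homogeneous parts with respect to the fields. Only odd degrees occur. Let the linear part of $\cU$ be $(\alpha(\partial)q,\beta(\partial)r)^T$, where $\alpha,\beta=1+O(\ep)$. The linear part of \eqref{one} gives $\chi(k)=\ep^{-s}\omega(e^{\ep k})$.

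The cubic part of a first component is quadratic in the first field and linear in the second. We define its \emph{symbol} as the value of its symmetric polarization on $e^{k_1x},e^{k_2x};e^{lx}$, divided by $e^{(k_1+k_2+l)x}$. Here $k_1,k_2,l>0$. Put $a=k_1+l$ and $b=k_2+l$. Let $c_{ij}(\ep)$ be the coefficient of $q^{(i)}p_j$ in the first component of $\ep^{-1}\cU$. The quadratic part of $p_j$ is $\partial^{-1}(rq^{(j)})$, so the symbol of $\cU$ is
\begin{equation}\label{sym}
\tau=(\text{polynomial in }k_1,k_2,l)+\frac12\sum_{i,j}c_{ij}\Big(\frac{k_2^ik_1^j}{a}+\frac{k_1^ik_2^j}{b}\Big).
\end{equation}
The Neumann series of \eqref{cM} and \eqref{Ny} show that $\cC$ and $\cT\circ\cC$ have the symbols
\[
\frac1{ab}\qquad\text{and}\qquad d=\frac{\ep^2}{(e^{\ep a}-1)(e^{\ep b}-1)} .
\]

Consider the maps $\cU\circ\cC$ and $\cT\circ\cC\circ\diag(\alpha(\partial),\beta(\partial))$. By \eqref{LC}, \eqref{seed}, \eqref{flows} and \eqref{one}, both carry the linear flow $\vf_t=\chi(J\partial)J\vf$ to $U_t=\ep^{-s}\omega(L)K_0$. They also have the same linear part. Comparing cubic terms, we see that the difference of their symbols is annihilated by the factor
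\[
\chi(k_1)+\chi(k_2)-\chi(-l)-\chi(k_1+k_2+l).
\]
At $\ep=0$ this factor contains the monomial $k_1^{s-1}k_2$, so it is not a zero divisor. Therefore
\begin{equation}\label{hom}
\tau=\alpha(k_1)\alpha(k_2)\beta(l)\,d-\frac{\alpha(k_1+k_2+l)}{ab}.
\end{equation}

At each order this is an identity of rational functions. Multiply it by $ab$ and put $k_1=k_2=-l=k$. By \eqref{sym} the left side vanishes, and so $\alpha(k)\beta(-k)=1$. Now take the residue of \eqref{hom} at $l=-k_1$:
\[
\frac12\sum_{i,j}c_{ij}k_2^ik_1^j=\alpha(k_2)\Big(\frac{\ep}{e^{\ep(k_2-k_1)}-1}-\frac1{k_2-k_1}\Big)
=\alpha(k_2)\sum_{m\ge1}\frac{B_m\ep^m}{m!}(k_2-k_1)^{m-1}.
\]
Setting $k_2=0$ gives $c_{0,m-1}=2(-1)^{m-1}\alpha(0)B_m\ep^m/m!$, where $\alpha(0)=1+O(\ep)$. This is the stated coefficient. The last assertions follow because $B_1$ and all $B_{2j}$ are nonzero.
\end{proof}

\subsection{Error estimates and convergence}\label{Sec-5-3}

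Let $\omega$ be a Laurent polynomial that is purely imaginary on $|z|=1$. Its coefficients may depend on $\ep$. This covers the odd flows of hierarchy (III), and $i$ times the even flows, with any real scaling of time. For Schwartz functions $f^0,g^0$ on $\mathbb{R}$ define $\vf(t)$ by
\begin{equation}\label{lin}
\hat f(\xi,t)=e^{t\omega(e^{i\ep\xi})}\hat f^0(\xi),\qquad
\hat g(\xi,t)=e^{-t\omega(e^{-i\ep\xi})}\hat g^0(\xi),
\end{equation}
where $\hat f(\xi)=\int f e^{-i\xi x}dx$. Put $w(t)=\cC(\vf(t))$. This is the meaning which inverse scattering gives to the equation $w_t=\omega(e^{\ep\Lambda})X_0$; see \eqref{LC} and \cite{AKNS}.

\begin{thm}\label{T-time}
Suppose that $g^0=-(f^0)^*$, or that $\|\hat f^0\|_\infty\|\hat g^0\|_\infty<1$. For each $N\ge1$ there are $\ep_N,C_N>0$, independent of $\omega$, such that the following holds for $0<\ep<\ep_N$. The sequence $U(t)=\cD_\ep(\vf(t))$, taken at $x_n=(n+\frac12)\ep$, solves $U_t=\omega(L)K_0$ for all $n\in\mathbb{Z}$ and $t\in\mathbb{R}$, and
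\[
\sup_{n\in\mathbb{Z},\ t\in\mathbb{R}}\Big(\big|Q_n(t)-\cQ^{[N]}(x_n,t)\big|+\big|R_{n+1}(t)-\cR^{[N]}(x_n,t)\big|\Big)\le C_N\,\ep^{N+1}.
\]
Here $\cQ$ and $\cR$ are evaluated at $w(t)$.
\end{thm}

\begin{proof}
The evolution \eqref{lin} preserves $|\hat f|$, $|\hat g|$ and the relation $g=-f^*$. The operator with kernel $f^{(j)}(x+u+v)$ is a compression of a convolution composed with a reflection. Its norm is thus at most $\|\xi^j\hat f\|_\infty$, and similarly for $g$. With Plancherel's theorem, this bounds each $\|F\|_{m,x}$ independently of $x,t,\ep,\omega$.

If $g=-f^*$, then $H_x$ is skew-adjoint and $\|(1-H_x)^{-1}\|\le1$. In the other case $\|H_x^2\|\le\|\hat f^0\|_\infty\|\hat g^0\|_\infty<1$, so $(1-H_x)^{-1}=(1+H_x)(1-H_x^2)^{-1}$ is again uniformly bounded.

Lemma \ref{L-EM} therefore applies with one constant $A$ for all $x$ and $t$. Together with \eqref{D}, it gives the existence of $U(t)$ and the estimate. Finally, $\mu_n\neq0$ by Lemma \ref{L-disc}, and \eqref{LD} and \eqref{seed} give
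\[
U_t=\cD'[\omega(E)f_n,-\omega(E^{-1})g_n]=\omega(L)K_0 .\qedhere
\]
\end{proof}

For data of exponential type the series is exact at a finite lattice spacing.

\begin{thm}\label{T-conv}
Let $\vf$ be regular up to $x$, and suppose that $\nu_j(x)\le C\varkappa^j$ for all $j$. Then the series $\cM(x)$, evaluated at $w=\cC(\vf)$, converges for small $|\ep|$. Its sum continues meromorphically to the disc $|\ep|<\pi/\varkappa$. It equals $M^\ep(x)$ for all $0<\ep<\pi/\varkappa$, except on a set without accumulation points in that disc.
\end{thm}

\begin{proof}
In the proof of Lemma \ref{L-EM} replace $W$ by the Banach space with norm $\sup_j\varkappa^{-j}\|\psi^{(j)}\|_{L^2}$. The equivalence of \eqref{dM} and \eqref{K} is unchanged. The operator \eqref{ker} and the function $\partial_u^i\partial_v^j\Gamma(\cdot,0)$ now have norms at most $C_1\varkappa^{i+j}$. By \eqref{EM} and the Leibniz rule,
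\[
\|\cK-\cK_l\|\le8C_1\Big(\frac{\ep}{2\pi}\Big)^{l+1}(2\varkappa)^{l+1}.
\]
This tends to zero for $0<\ep<\pi/\varkappa$. By \eqref{KN}, $\cK$ is thus the sum of a power series in $\ep$ with coefficients of finite rank. That series converges in the whole disc and vanishes at $\ep=0$.

By the analytic Fredholm theorem, $(1-\cK)^{-1}$ is meromorphic in the disc and holomorphic near $0$. The value at $u=0$ of $\ep(1-\cK)^{-1}\Gamma(\cdot,0)$ has the Taylor series $\cM$, by Lemma \ref{L-cont}. At every positive $\ep$ where $1-\cK$ is invertible, this value is $M^\ep(x)$.
\end{proof}

The growth condition holds for Schwartz functions whose Fourier transforms are supported in $[-\varkappa,\varkappa]$. It holds for the functions $x^me^{kx}$ with $\mathrm{Re}\,k>0$ and $|k|<\varkappa$, which give multisoliton and multiple-pole solutions. It also holds for finite sums of such functions. For example, if $f$ and $g$ are multiples of $e^{kx}$ and $e^{lx}$, then
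\[
q=\frac{f}{1-fg/(k+l)^2},\qquad \cQ=\frac{\ep f}{1-\ep^2fg/(e^{\ep(k+l)}-1)^2}.
\]
So the series sends the AKNS soliton exactly to the lattice soliton.

\section{Conclusions}\label{Sec-6}

After the substitution \eqref{T}, the recursion operator of the RT hierarchy is the exponential $e^{\ep\Lambda}$ of the AKNS one. As a result the three sdAKNS hierarchies of \cite{CDZ}, with their nonisospectral flows, have normal forms inside the AKNS hierarchy to all orders. Their continuum limits are the leading terms of these normal forms. The substitution is unique up to scaling. Its nonlocal terms are forced, with coefficients given by the Bernoulli numbers.

The three levels of the result have different scopes. Theorem \ref{T-main} is an identity of formal series, valid for all fields and flows. Theorem \ref{T-time} is uniform in space and time, but it concerns flows with imaginary dispersion and solutions with Schwartz Marchenko data. Theorem \ref{T-conv} includes solitons, but it is pointwise in $x$. It would be interesting to have uniform estimates in the presence of solitons, and a matrix version of \eqref{M}, in which ordered exponentials should replace $e^{-p}$.

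\begin{appendix}

\section{The AL hierarchy and one-field reductions}\label{Sec-app}

The AL spectral problem is
\begin{equation}\label{sp-AL}
\psi_{1,n+1}=\lambda\psi_{1,n}+\wt Q_n\psi_{2,n},\qquad
\psi_{2,n+1}=\wt R_n\psi_{1,n}+\lambda^{-1}\psi_{2,n}.
\end{equation}
Put $\wt U=(\wt Q_n,\wt R_n)^T$ and $\wt\mu_n=1-\wt Q_n\wt R_n$. The recursion operator is (see \cite{ZC} and the Appendix of \cite{CDZ}, where its inverse is also given)
\begin{equation}\label{L-AL}
\wt L=\begin{pmatrix}E&0\\0&E^{-1}\end{pmatrix}
+\binom{-\wt Q_nE}{\wt R_n}\Delta^{-1}(\wt R_nE,\wt Q_nE^{-1})
+\wt\mu_n\binom{-\wt Q_{n+1}E}{\wt R_{n-1}}\Delta^{-1}\frac{(\wt R_n,\wt Q_n)}{\wt\mu_n}.
\end{equation}
It also satisfies \eqref{lead}. Let $\wt K_s=\wt L^sJ\wt U$ and $\wt\sigma_0=(n+\frac12)J\wt U$. With $\cM$ as in \eqref{M}, define
\begin{equation}\label{T-AL}
\wt\cT(w)=\Big(\frac{\cM_{12}}{1-\cM_{22}},\ \frac{\cM_{21}}{1-\cM_{11}}\Big)^T .
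\end{equation}
Its first component is $\ep q+\ep^3\big(\frac16(p_0q_x-p_1q)-\frac1{12}q^2r\big)+\cdots$.

We shall use the map $\wt U=\cG(U)$ given by
\begin{equation}\label{gauge}
\wt Q_n=Q_n/h_n,\qquad \wt R_n=h_{n+1}R_{n+1},\qquad h_n=\prod_{m<n}\mu_m^{-1}.
\end{equation}
It satisfies $\wt\mu_n=\mu_n^{-1}$, so it is invertible. Gauge transformations by such products are a standard device for the AL lattice (see, e.g., \cite{TD}), and we claim no novelty for \eqref{gauge} itself.

\begin{thm}\label{T-AL-thm}
Theorems \ref{T-main} and \ref{T-uni}--\ref{T-time} hold for the AL hierarchy, with $\wt\cT$ in place of $\cT$ and $\cG\circ\cD_\ep$ in place of $\cD_\ep$. In Theorem \ref{T-time}, $(\wt Q_n,\wt R_n)$ is compared with the truncation of \eqref{T-AL}. In Theorem \ref{T-obs} the coefficient for $m=1$ becomes zero. Thus differential polynomials fail for $N\ge2$, and each of $p_1,p_3,p_5,\dots$ is necessary.
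\end{thm}

\begin{proof}
Let $U=\cD(f,g)$. By Lemma \ref{L-disc}, the $h_n$ of \eqref{gauge} is $1-(M_n)_{22}$. By \eqref{D},
\[
\mu_n=\frac{(1-(M_n)_{11})(1-(M_n)_{22})}{\det(I-M_n)}.
\]
So $\cG(U)$ is given by \eqref{T-AL}, with $M_n$ in place of $\cM$.

We now prove \eqref{LD} for $\wt L$ and $\cG\circ\cD$. As before, it suffices to treat $\dot U=(\phi_{1,n}^2,\phi_{2,n}^2)^T$, with $\phi$ as in \eqref{phi}. Put $\pi_n=\phi_{1,n}\phi_{2,n}$. From \eqref{sp-bi},
\[
\lambda^2\dot\mu_n/\mu_n=R_{n+1}\phi_{1,n+1}^2+Q_n\phi_{2,n}^2=\lambda\,\Delta\pi_n .
\]
Hence $\dot h_n/h_n=-\pi_n/\lambda$. The pair $(\psi_{1,n},\psi_{2,n})=(\phi_{1,n},h_n\phi_{2,n})$ solves \eqref{sp-AL}. Varying \eqref{gauge}, we find that $V=\lambda\,\cG'[\dot U]$ has the components $V_{i,n}=\psi_{i,n}\psi_{i,n+1}/h_n$. The variation of $\wt\mu_n=\mu_n^{-1}$, and \eqref{sp-AL} together with its inverse, give
\begin{gather*}
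\wt R_nV_{1,n}+\wt Q_nV_{2,n}=\wt\mu_n\Delta\pi_n,\\
V_{1,n+1}-\wt Q_{n+1}\pi_{n+1}=\lambda\psi_{1,n+1}^2/h_{n+1}=\lambda^2(V_{1,n}+\wt Q_n\pi_{n+1}),\\
V_{2,n-1}+\wt R_{n-1}\pi_n=\lambda\psi_{2,n}^2/h_n=\lambda^2(V_{2,n}-\wt R_n\pi_n).
\end{gather*}
These imply
\[
\wt R_nV_{1,n+1}+\wt Q_nV_{2,n-1}=\Delta\big((\lambda^2+\wt Q_n\wt R_{n-1})\pi_n\big).
\]
Substituting the four relations into \eqref{L-AL}, we get $\wt LV=\lambda^2V$, as required.

Conjugation of $M^\ep$ by $D(0)$ gives \eqref{seed} with $\wt K_0$ and $\wt\sigma_0$. The proofs of Theorems \ref{T-main}, \ref{T-uni} and \ref{T-time} now apply without change. In the proof of Theorem \ref{T-obs} we use the variables $\ep^{-1}\wt U$. The factor $(1-\cM_{22})^{-1}$ changes the symbol $d$ into $\frac12(e^{\ep a}+e^{\ep b})d$. This adds $\ep/2$ to its residue, which cancels the term with $B_1$ and leaves the others unchanged.
\end{proof}

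One-field reductions of the RT hierarchy are reported as unavailable in \cite{CDZ}, and \cite{LZ} lists only a reduction to the Volterra hierarchy. The calculation above shows that reductions of NLS and modified KdV type exist if they are allowed to be nonlocal.

\begin{cor}\label{C-red}
If all $\mu_n\ne0$, then $\cG'[K_s]=\wt K_s(\cG(U))$ for every $s\in\mathbb{Z}$. The odd isospectral flows of hierarchy {\rm(III)}, and $i$ times the even ones, preserve the constraint
\[
h_n^*h_{n+1}R_{n+1}=\pm Q_n^* .
\]
The odd flows also preserve $h_nh_{n+1}R_{n+1}=\pm Q_n$.
\end{cor}

\begin{proof}
Fix $n$ and $s$. By \eqref{LD} and its AL version, the identity holds at
\[
U=\cD(\kappa f,\kappa g)=\kappa(f,E^{-1}g)^T+O(\kappa^3)
\]
for all $f,g$ and small $\kappa$. The difference of its two sides is analytic in $U$ near $0$, in the $\ell^1$ norm on a half-line. As in the proof of Theorem \ref{T-main}, its lowest homogeneous part must vanish. So the identity holds for all small $U$. Along a line $\kappa U$ both sides are meromorphic in $\kappa\in\mathbb{C}$, and hence it holds whenever all $\mu_n\ne0$.

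By \eqref{gauge} the two constraints are $\wt R_n=\pm\wt Q_n^*$ and $\wt R_n=\pm\wt Q_n$. The corresponding AL flows are known to preserve them, giving the semidiscrete NLS and modified KdV hierarchies \cite{ZC,FQSZ}.
\end{proof}

\end{appendix}

\end{document}
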